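\documentclass[11pt]{article}
\usepackage[textwidth=6.2in,textheight=8.5in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[normalem]{ulem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tdp}{\chi^{\text{\sout{$\mathrm d$}}}_{\mathrm{DP}}}
\newcommand{\tch}{\mathrm{ch}^{\text{\sout{$\mathrm d$}}}}
\newcommand{\St}{\mathcal S_t}

\title{The degree-truncated DP-chromatic number of\\
$\{K_4,K_{2,t}\}$-minor-free graphs, to within one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\St$ consist of the $2$-connected graphs that are not cycles and have
neither $K_4$ nor $K_{2,t}$ as a minor. Let $\tdp(\St)$ be the least $k$ such
that every $G\in\St$ is DP-colourable with $\min\{k,d_G(v)\}$ colours at each
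vertex $v$. Zhou recently determined this number up to a factor of about two.
We determine it up to an additive error of one: for $t\ge3$ and
$r=\lfloor(t-1)/2\rfloor$,
\[
1+\lfloor\sqrt{16r+4}\rfloor\le\tdp(\St)\le1+\lceil\sqrt{16r+4}\,\rceil .
\]
The lower bound is Zhou's and the upper bound is new. The two bounds coincide
for infinitely many $t$. For infinitely many other $t$, we show that the lower
bound is strict and the upper bound is exact. We also show that the
degree-truncated choice number of $\St$ is $2\sqrt{2t}+O(1)$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. A \emph{DP-cover} $(L,M)$ of a graph $G$
consists of pairwise disjoint finite lists $L(v)$ for $v\in V(G)$ and a
matching $M_{uv}$ between $L(u)$ and $L(v)$ for every edge $uv$. A
\emph{colouring} of the cover picks a colour from every list so that no two
picked colours are matched. This generalisation of list colouring is due to
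Dvo\v{r}\'ak and Postle~\cite{DP}.

We call $G$ \emph{degree-truncated DP-$k$-colourable} if every cover with
\[
|L(v)|\ge\min\{k,d_G(v)\}\qquad(v\in V(G))
\]
has a colouring. Asking this only of ordinary list assignments defines
\emph{degree-truncated $k$-choosability}. For a class $\mathcal G$, the least
$k$ that works for all its members is denoted by $\tdp(\mathcal G)$ and
$\tch(\mathcal G)$, respectively. Clearly $\tch(\mathcal G)\le\tdp(\mathcal G)$.

The subject began with a question of Richter on $3$-connected planar graphs.
That question led Hutchinson~\cite{Hutchinson} to show that $k=5$ suffices for
list colouring of $2$-connected maximal outerplanar graphs, apart from $K_3$.
Lo, Wang, Zhou and Zhu~\cite{LWZZ} obtained the same value for DP-colouring of
all $2$-connected $K_{2,4}$-minor-free graphs, apart from cycles and complete
graphs. By a theorem of Zhou, Zhu and Zhu~\cite{ZZZ}, a finite value still
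exists when $K_{2,4}$ is replaced by any $K_{2,t}$.

Zhou~\cite{Zhou} studied the dependence on $t$ for the class $\St$ of
$2$-connected $\{K_4,K_{2,t}\}$-minor-free graphs that are not cycles. Theorems
1.1 and 1.2 of~\cite{Zhou} state that, for $t\ge3$ and
$r=\lfloor(t-1)/2\rfloor$,
\begin{equation}\label{eq:zhou}
\lfloor2\sqrt{2t}\rfloor\le1+\lfloor\sqrt{16r+4}\rfloor\le\tdp(\St)
\le\lceil8\sqrt r\,\rceil\le\lceil4\sqrt{2t}\,\rceil .
\end{equation}
To our knowledge these are the best previous bounds. We remove the factor of
two between them.

\begin{theorem}\label{thm:main}
For all $t\ge3$,
\[
\lfloor2\sqrt{2t}\rfloor\le\tdp(\St)\le\lceil2\sqrt{2t}\,\rceil+1 .
\]
Moreover, $\tch(\St)=2\sqrt{2t}+O(1)$.
\end{theorem}

More precisely, we confine $\tdp(\St)$ to at most two consecutive integers.

\begin{theorem}\label{thm:precise}
Let $t\ge3$ and $r=\lfloor(t-1)/2\rfloor$. Then
\[
1+\lfloor\sqrt{16r+4}\rfloor\le\tdp(\St)\le1+\lceil\sqrt{16r+4}\,\rceil .
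\]
\end{theorem}

The lower bound is exact for $t=3,4$ by~\cite{LWZZ}, and it is natural to
expect that it is always exact. This is false: the ceiling in
Theorem~\ref{thm:precise} cannot be replaced by a floor, even for large $t$.

\begin{theorem}\label{thm:exact}
Let $t\ge3$ and $r=\lfloor(t-1)/2\rfloor$.
\begin{enumerate}
\item[(a)] If $r=j(j+1)$ for an integer $j\ge1$, then $\tdp(\St)=4j+3$.
\item[(b)] Let $i\ge2$ and $m\ge4i^2+7i+1$ be integers with $m-i$ odd. If
$\lfloor m^2/4\rfloor-\lfloor i/2\rfloor\le r<\lfloor m^2/4\rfloor$, then
\[
\tdp(\St)=2m+1=2+\lfloor\sqrt{16r+4}\rfloor .
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:precise} combines \eqref{eq:zhou} with
Theorem~\ref{thm:upper} below. Since $16r+4<8t$, it gives
Theorem~\ref{thm:main}, with Lemma~\ref{lem:list} supplying the lower bound for
lists. In Theorem~\ref{thm:exact}(a) we have $16r+4=(4j+2)^2$, so the two
bounds agree. In part (b) we have $(2m-1)^2<16r+4<(2m)^2$, so the assertion
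follows from Theorems~\ref{thm:precise} and~\ref{thm:lower}. We do not
determine which of the two values is correct for every $t$.
Table~\ref{tab:values} lists some cases.

\begin{table}[ht]
\centering
\begin{tabular}{@{}cccc@{}}
\toprule
$t$ & Bounds of~\cite{Zhou} & Theorem~\ref{thm:precise} & Exact value\\
\midrule
$3,4$ & $[5,8]$ & $[5,6]$ & $5$ (see \cite{LWZZ,Zhou})\\
$5,6$ & $[7,12]$ & $7$ & $7$\\
$7,8$ & $[8,14]$ & $[8,9]$ & not determined\\
$13,14$ & $[11,20]$ & $11$ & $11$\\
$479,480$ & $[62,124]$ & $[62,63]$ & $63$\\
\bottomrule
\end{tabular}
\caption{Old and new bounds. The last row uses Theorem~\ref{thm:exact}(b) with
$i=2$ and $m=31$.}
\label{tab:values}
\end{table}

Following \cite{LWZZ,Zhou}, we replace a part of the graph attached at two
vertices by the set of colour pairs that it forbids. From~\cite{Zhou} we also
take the gadget $D$, the use of fans, and the use of multiplicities to choose
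the order of the reductions. Our two types of network, which deal with vertices
of small degree, are adapted from the small relations and forbidden colours of
that paper. The new ingredient in the upper bound is a concave charge: setting
aside $s$ colours at both ends costs $s(k-1-s)$, and each remaining forbidden
pair costs $1$. With this charge, eliminating a vertex of large degree loses
nothing (Lemma~\ref{lem:series}). The new ingredient in the lower bound is a
way to make the matchings on two different edges act between the same two
lists (Lemma~\ref{lem:odd}).

\section{An improved lower bound}\label{sec:lower}

A \emph{network} is a graph $H$ with two \emph{terminals} $x,y$, given together
with a construction by the following rules. The rules also define its
\emph{multiplicity} $\mu(H)$.
\begin{itemize}
\item A single edge $xy$ is a network of multiplicity $0$.
\item If $H_1$ has terminals $x,z$, $H_2$ has terminals $z,y$, and they share
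only $z$, then their union is their \emph{series composition}. Its multiplicity
is $\max\{1,\mu(H_1),\mu(H_2)\}$.
\item If $H_1,H_2$ have terminals $x,y$ and share no other vertex and no edge,
then their union is their \emph{parallel composition}. Its multiplicity is
$\mu(H_1)+\mu(H_2)$.
\end{itemize}
The vertices other than $x,y$ are \emph{internal}. Only a single edge has
multiplicity $0$. We write $H+xy$ for $H$ with the edge $xy$ added if it is
absent.

\begin{lemma}\label{lem:minor}
Let $H$ be a network with terminals $x,y$ and multiplicity $\mu$.
\begin{enumerate}
\item[(a)] There are disjoint connected vertex sets $U\ni x$ and $V\ni y$ in
$H$, and $\mu$ further vertices each having neighbours in both sets.
\item[(b)] If $\mu\ge1$, then $H+xy$ is $2$-connected and
$\{K_4,K_{2,2\mu+1}\}$-minor-free.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction, the case of an edge being trivial. For a parallel
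composition, take the unions of the corresponding sets. Consider a series
composition at $z$. If $\mu=\mu(H_1)$, take the sets for $H_1$ and add $V(H_2)$
to the one containing $z$. The case $\mu=\mu(H_2)$ is symmetric. Otherwise $H$
is the path $xzy$, and we take $\{x\}$ and $\{y\}$.

(b) It is standard that $H+xy$ is $2$-connected and has no $K_4$
minor~\cite{Duffin}. By induction, the internal vertices of $H$ are covered by
$\mu$ paths from $x$ to $y$, each of length at least two. Hence $\mu$ cycles
cover the vertices of $H+xy$.

Suppose that there is a $K_{2,2\mu+1}$ minor, with branch sets $U,V$ on the
side of size two. We may assume that every other branch set is a single vertex:
shrink it to a path from a neighbour of $U$ to a neighbour of $V$, and move all
but the last vertex into $U$. Three of these vertices, say $c_1,c_2,c_3$, lie
on a common cycle. There are $u\in U$, $v\in V$ and three internally disjoint
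$u$--$v$ paths passing through $c_1,c_2,c_3$, respectively. The $c_j$ divide
the cycle into three arcs, one of which avoids both $u$ and $v$. This arc has a
subpath that joins the interiors of two of the three paths and is otherwise
disjoint from all three. We obtain a subdivision of $K_4$, a contradiction.
\end{proof}

Given a cover of a network $H$, let $F_H\subseteq L(x)\times L(y)$ be the set
of pairs that do not extend to a colouring of $H$. For a parallel composition,
$F_H=F_{H_1}\cup F_{H_2}$. For a series composition,
$F_H=F_{H_1}\circ F_{H_2}$, where for $F_1\subseteq X\times Z$ and
$F_2\subseteq Z\times Y$ we put
\[
F_1\circ F_2=\{(a,b):\text{ for each }\gamma\in Z,\
(a,\gamma)\in F_1\text{ or }(\gamma,b)\in F_2\}.
\]

Let $D$ be the network consisting of two triangles $xpz$ and $yqz$. It has
multiplicity $1$. Given disjoint $2$-sets $A,B$, assign the lists $A$,
$A\cup B$, $B$ to $p,z,q$. If $x$ is coloured from $A$ and $y$ from $B$, then
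$x,p,y,q$ use all four colours of $z$. Thus a cover of $D$ can forbid any
prescribed \emph{small rectangle}, that is, a product of two sets of size at
most two \cite[Lemma~2.1]{Zhou}.

Fix $k=2m\ge4$. Write $[a,b]=\{a,a+1,\dots,b\}$ and $[b]=[1,b]$. For a nonempty
$R\subseteq[k]^2$, let $\kappa(R)$ be the least multiplicity of a network $H$
with \emph{nonadjacent} terminals having a cover in which
\begin{itemize}
\item both terminal lists are labelled by $[k]$, and $R\subseteq F_H$;
\item $|L(v)|\ge\min\{k,d_H(v)\}$ for each internal vertex $v$.
\end{itemize}
Set $\kappa(\varnothing)=0$, and let $\kappa^*(R)$ be the minimum of
$\kappa(R\setminus M)$ over all matchings $M\subseteq[k]^2$. Both functions are
monotone. They are unchanged by transposing $R$ or by permuting the labels on
either side. Small rectangles have $\kappa\le1$, and the two compositions give
\begin{gather}
\kappa(R\cup R')\le\kappa(R)+\kappa(R'),\qquad
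\kappa^*(R\cup R')\le\kappa(R)+\kappa^*(R'),\label{eq:par}\\
\kappa(R\circ R')\le\max\{1,\kappa^*(R),\kappa^*(R')\}.\label{eq:ser}
\end{gather}
In \eqref{eq:ser}, the two omitted matchings are placed on the edges $xz$ and
$zy$. Our aim is to bound $\kappa([k]^2)$.

We start with squares of odd order. For $g\equiv1\pmod4$, the next lemma is the
known decomposition of $K_{g,g}$ minus a perfect matching into $4$-cycles;
see~\cite{ADDG}.

\begin{lemma}\label{lem:square}
If $g\le k$ is odd, then $\kappa^*([g]^2)\le\lceil g(g-1)/4\rceil$.
\end{lemma}

\begin{proof}
For $g=3$, the rectangles $\{1,2\}^2$ and $\{2,3\}^2$ miss only $(1,3)$ and
$(3,1)$. For $g=5$, the rectangles $\{j,j+1\}\times\{j+2,j+4\}$ with
$j\in\mathbb Z_5$ miss only the diagonal.

In general, choose $o\in[g]$ and split the other elements into $p$ groups of
four and at most one group of two. Apply the above constructions to each group
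together with $o$, letting $o$ play the role of $2$ for the group of two. Tile
the products of distinct groups by $2\times2$ rectangles. The pairs left over
form a matching. We have used $5p+4p(p-1)=4p^2+p$ rectangles if $g=4p+1$, and
$4p^2+5p+2$ if $g=4p+3$.
\end{proof}

Define the \emph{cross} $C_s=([s]\times[k])\cup([k]\times[s])$. As
$C_s=([s]\times[k])\circ([k]\times[s])$, we have
\begin{equation}\label{eq:cross}
\kappa(C_s)=\kappa([k]\times[s]).
\end{equation}
A fan allows us to widen a cross by two.

\begin{lemma}\label{lem:step}
For $0\le s\le m-1$, we have
$\kappa(C_{s+2})\le\max\{1,\kappa(C_s)+m-s-1\}$. Consequently,
$\kappa(C_s)\le s(k-s)/4$ for every even $s\le m$.
\end{lemma}

\begin{proof}
Denote the maximum by $\nu$, and put
\[
P=([k]\times[s])\cup([s+3,k]\times\{s+1,s+2\})\cup\{(s+2,s+1)\}.
\]
Apart from the last pair, $P$ is covered by the relabelled cross
$([k-s+1,k]\times[k])\cup([k]\times[s])$ and $m-s-1$ small rectangles tiling
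$[s+3,k-s]\times\{s+1,s+2\}$. So $\kappa^*(P)\le\nu$. Observe that
$[j+1,k]\times[j]\subseteq P$ for every $j\le s+2$.

For $f:[k]\to[0,s+2]$, let $R_f=\{(a,b)\in[k]^2:b\le f(a)\}$. The observation
gives $R_f\subseteq R_f\circ P$, so
$\kappa(R_f)\le\max\{\nu,\kappa^*(R_f)\}$ by \eqref{eq:ser}. If $f$ is obtained
from $f'$ by raising one value by one, then $R_f\setminus R_{f'}$ is a single
pair, and $\kappa^*(R_f)\le\kappa(R_{f'})$. Starting with the zero function, we
conclude that $\kappa(R_f)\le\nu$ for all $f$. The constant function $s+2$ and
\eqref{eq:cross} give the first assertion. The second follows by induction,
since $(s+2)(k-s-2)-s(k-s)=4(m-s-1)$.
\end{proof}

The gain over \eqref{eq:zhou} comes from the next lemma. It builds a cross of
odd width $w$ at essentially the price that Lemma~\ref{lem:step} gives for
width $w-1$.

\begin{lemma}\label{lem:odd}
Let $i\ge2$ and $m\ge4i^2+7i+1$, and suppose that $w=m-i$ is odd. Let
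$\varepsilon\in\{0,1\}$ have the parity of $i$. Then
\[
\kappa(C_w)\le\frac{m^2-(i+1)^2}{4}+\varepsilon .
\]
\end{lemma}

\begin{proof}
Put $g=2i+1$ and $s=w-g=m-3i-1$, so that $s$ is positive and even. Define the
integers
\[
\beta=\left\lceil\frac{g(g-1)}4\right\rceil=i^2+\frac{i+\varepsilon}2,\qquad
\nu=\frac{s(k-s)}4+\beta=\frac{m^2-5i^2-4i-1+2\varepsilon}4 .
\]
The asserted bound equals $\nu+\beta$.

The relation $T=([k]\times[s])\cup[w]^2$ is contained in $C_s\cup[s+1,w]^2$.
Lemmas~\ref{lem:square} and~\ref{lem:step} give $\kappa^*(T)\le\nu$. We now
show that $\kappa(T)\le\nu$, which frees the edge between the terminals for a
second matching.

Let $W=[w]\times[w+1,k]$. Since $k-w=w+2i$, this relation is the union of a
$w\times w$ square and $i(w+1)/2$ small rectangles. Therefore
\[
\kappa^*(W)\le\left\lceil\frac{w(w-1)}4\right\rceil+\frac{i(w+1)}2
=\left\lceil\frac{m^2-m-i^2+3i}4\right\rceil\le\nu,
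\]
where the last step uses $m\ge4i^2+7i+1$. We have $T\subseteq W\circ T$.
Indeed, if $b\le s$, then $(\gamma,b)\in T$ for all $\gamma$. If $a,b\le w$,
then $(\gamma,b)\in T$ for $\gamma\le w$ and $(a,\gamma)\in W$ for $\gamma>w$.
Hence $\kappa(T)\le\nu$ by \eqref{eq:ser}.

The union of $T$ and the $g\times g$ square $[w+1,w+g]\times[s+1,w]$ contains
$[w+g]\times[w]$. As $w+g=k-w+1$, relabelling gives
$\kappa^*([w,k]\times[w])\le\nu+\beta$. Since $w-1$ is even,
Lemma~\ref{lem:step} gives
$\kappa([k]\times[w-1])\le(m^2-(i+1)^2)/4\le\nu+\beta$. Finally,
\[
[k]\times[w]=([k]\times[w-1])\circ([w,k]\times[w]),
\]
so the lemma follows from \eqref{eq:ser} and \eqref{eq:cross}.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $i\ge2$ and $m\ge4i^2+7i+1$, with $m-i$ odd. If
$\lfloor(t-1)/2\rfloor\ge\lfloor m^2/4\rfloor-\lfloor i/2\rfloor$, then
$\tdp(\St)\ge2m+1$.
\end{theorem}

\begin{proof}
Start from Lemma~\ref{lem:odd}, and apply Lemma~\ref{lem:step} with
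$s=w,w+2,\dots$ until the width is at least $m$. The increments
$i-1,i-3,\dots$ sum to $(i^2-\varepsilon)/4$. Thus
\[
\kappa(C_m)\le\frac{m^2-2i-1+3\varepsilon}4
=\left\lfloor\frac{m^2}4\right\rfloor-\left\lfloor\frac i2\right\rfloor .
\]
Since $[k]^2=([k]\times[m])\circ([m+1,k]\times[k])$, the same bound holds for
$\kappa([k]^2)$. We obtain a network $H$ with $2\mu(H)+1\le t$ and an
uncolourable cover. The network is not a path, as otherwise the cover could be
coloured greedily. Hence $H+xy\in\St$ by Lemma~\ref{lem:minor}(b), and this
graph is not degree-truncated DP-$2m$-colourable.
\end{proof}

For lists, a small change to the fan construction of~\cite{Zhou} suffices.

\begin{lemma}\label{lem:list}
For $t\ge3$ and $r=\lfloor(t-1)/2\rfloor$, we have
$\tch(\St)\ge\lfloor4\sqrt r\rfloor-1$.
\end{lemma}

\begin{proof}
Let $K=\lfloor4\sqrt r\rfloor-2\ge2$. Join a vertex $x$ to all vertices of a
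path on $K^2$ vertices, and place $r$ copies of $D$ in parallel with each path
edge. This is a network of multiplicity $r$ whose terminals are $x$ and the
last path vertex. It belongs to $\St$ by Lemma~\ref{lem:minor}(b).

Let $L(x)=[K]$, and divide the path into $K$ segments of $K$ vertices. Give
each vertex of the $a$th segment the colour $a$ and $K-1$ private colours,
numbered $1,\dots,K-1$. On the $j$th edge of a segment, use the copies of $D$
to forbid the pairs of private colours with numbers in $[j,K-1]\times[j]$.
This takes $\lceil j/2\rceil\lceil(K-j)/2\rceil\le(K+2)^2/16\le r$ copies; we
pad singleton sides and unused copies with fresh colours. If $x$ receives $a$,
then by induction the $j$th vertex of the $a$th segment receives a private
colour numbered at least $j$. This is impossible for $j=K$.
\end{proof}

\section{An upper bound within one of the lower bound}\label{sec:upper}

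This section is devoted to the following theorem.

\begin{theorem}\label{thm:upper}
Let $r\ge1$ and $n=\lceil\sqrt{16r+4}\,\rceil$. Every graph in
$\mathcal S_{2r+2}$ is degree-truncated DP-$(n+1)$-colourable.
\end{theorem}

Note that $\St\subseteq\mathcal S_{2r+2}$ when $r=\lfloor(t-1)/2\rfloor$. Fix
$r$ and $n$ as in the theorem, and put $k=n+1$. Then $n\ge5$ and
$4r<\lfloor n^2/4\rfloor$. We first decompose the graph, choosing the
reductions as in~\cite{Zhou}.

\begin{lemma}\label{lem:decompose}
Every $G\in\mathcal S_{2r+2}$ is a parallel composition of networks
$H_1,\dots,H_\ell$ with terminals $x,y$, where $\ell\ge2$,
$d_G(x)\ge\max\{3,d_G(y)\}$, each $\mu(H_j)$ is at most $r$, and
$\sum_j\mu(H_j)\le2r+1$.
\end{lemma}

\begin{proof}
Choose a smallest set $S\subseteq V(G)$ with the following two properties.
First, $S$ contains a vertex of degree at least three in $G$. Second, $G$ is
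the union of edge-disjoint networks of multiplicity at most $r$, called
\emph{pieces}, whose terminals lie in $S$ and whose internal vertices lie
outside $S$ and in no other piece. The set $V(G)$ has both properties.

Suppose that $|S|\ge3$. Let $J$ be the simple graph on $S$ joining the two
terminals of each piece. It is a $2$-connected minor of $G$. For $e\in E(J)$,
let $H_e$ be the parallel composition of the pieces corresponding to $e$.

At most one edge $e$ has $\mu(H_e)>r$. Otherwise, take a cycle of $J$ through
two such edges. Apply Lemma~\ref{lem:minor}(a) to their networks, and join the
four connected sets in pairs along the rest of the cycle. This gives a
$K_{2,2r+2}$ minor of $G$.

If such an edge exists, call it $e$. It corresponds to at least two pieces, so
its ends have degree at least three in $G$. If none exists, let $e$ be any edge
of $J$ with an end of degree at least three in $G$. The graph $J$ has a vertex
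$z$ of degree two that is not an end of $e$. Indeed, a $2$-connected
$K_4$-minor-free graph is a triangle or has two nonadjacent vertices of degree
two; see also \cite[Lemma~3.2]{Zhou}. Let $u,v$ be the neighbours of $z$ in
$J$. The series composition of $H_{uz}$ and $H_{zv}$ has multiplicity at most
$r$. Taking it as one piece shows that $S\setminus\{z\}$ has both properties, a
contradiction.

Thus $S=\{x,y\}$, where we may assume that $d_G(x)\ge d_G(y)$. If there is only
one piece, then by $2$-connectivity it is a parallel composition, and we split
it in two. The bound on the sum follows from Lemma~\ref{lem:minor}(a).
\end{proof}

We regard a relation $R\subseteq X\times Y$ as a bipartite graph, with
neighbourhoods $N_R$ and degrees $d_R$. For an integer $s\ge0$, let
\[
c(s)=\begin{cases}
s(n-s),&s\le\lfloor n/2\rfloor,\\
\lfloor n^2/4\rfloor,&s>\lfloor n/2\rfloor.
\end{cases}
\]
This function is nondecreasing and concave with $c(0)=0$, so it is subadditive.
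Also,
\begin{equation}\label{eq:half}
c(s)\le4r\quad\Longrightarrow\quad 2s\le n-2 .
\end{equation}

\begin{definition}\label{def:weight}
The \emph{weight} $\omega(R)$ of $R\subseteq X\times Y$ is the minimum of
\[
c(s)+\bigl|R\cap\bigl((X\setminus A)\times(Y\setminus B)\bigr)\bigr|
\]
over all integers $s\ge0$ and sets $A\subseteq X$, $B\subseteq Y$ with
$|A|,|B|\le s$.
\end{definition}

The weight is monotone, and $\omega(R\cup R')\le\omega(R)+\omega(R')$ because
$c$ is subadditive. The next two lemmas control it under series composition.
We write $\xi^+=\max\{\xi,0\}$.

\begin{lemma}\label{lem:degrees}
Let $R\subseteq X\times Z$ satisfy $\omega(R)\le W\le4r$. Let
$\alpha_1\ge\alpha_2\ge\cdots$ be the degrees in $R$ of the elements of $X$,
followed by zeros. There is an integer $p\ge0$ such that
\begin{enumerate}
\item[(a)] $c(p)+\sum_{i>p}(\alpha_i-p)^+\le W$;
\item[(b)] $\alpha_i\le n-1-i$ whenever $i>p$ and $\alpha_i>p$;
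\item[(c)] $\alpha_{s+1}\le n-2-s$ whenever $p\le s\le n/2-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\phi(s)=c(s)+\sum_{i>s}(\alpha_i-s)^+$. Deleting at most $s$ elements from
each side of $R$ leaves at least $\sum_{i>s}(\alpha_i-s)^+$ pairs. So
$\phi(s)\le W$ for some $s$. By \eqref{eq:half} there is a largest such integer
$p$, and $2p\le n-2$. This gives (a). If $i>p$ and $\alpha_i>p$, then
\begin{align*}
0>\phi(p)-\phi(p+1)
&=(\alpha_{p+1}-p)+|\{j>p+1:\alpha_j>p\}|-(n-2p-1)\\
&\ge(\alpha_i-p)+(i-p-1)-(n-2p-1)=\alpha_i+i-n,
\end{align*}
which proves (b). In (c), either $\alpha_{s+1}\le p\le n-2-s$, or (b) applies
with $i=s+1$.
\end{proof}

\begin{lemma}\label{lem:series}
Let $|Z|=k$. Let $R_1\subseteq X\times Z$ and $R_2\subseteq Z\times Y$ have
weight at most $W\le4r$, and let $M_1\subseteq X\times Z$ and
$M_2\subseteq Z\times Y$ be matchings. Then
$F=(R_1\cup M_1)\circ(R_2\cup M_2)$ has weight at most $W$.
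\end{lemma}

\begin{proof}
List $X$ as $a_1,a_2,\dots$ and $Y$ as $b_1,b_2,\dots$ so that
$\alpha_i=d_{R_1}(a_i)$ and $\beta_j=d_{R_2}(b_j)$ are nonincreasing. Let $p$
and $q$ be the integers given by Lemma~\ref{lem:degrees} for these two
sequences. By symmetry we may assume that $p\le q$. By \eqref{eq:half},
$q\le n/2-1$.

Consider $(a_i,b_j)\in F$ with $i,j>q$. These two colours together exclude all
$n+1$ colours of $Z$, and at most two exclusions come from the matchings. Thus
\[
\alpha_i+\beta_j\ge n-1 .
\]
Part (c) of Lemma~\ref{lem:degrees} gives $\beta_j\le n-2-q$, so
$\alpha_i>q\ge p$. Part (b) now gives $\alpha_i\le n-1-i$, and therefore
$i\le\beta_j$. For each $j>q$ there are consequently at most $(\beta_j-q)^+$
possible indices $i>q$. Deleting the first $q$ elements of $X$ and of $Y$ (or
all of them, if there are fewer), we obtain
\[
\omega(F)\le c(q)+\sum_{j>q}(\beta_j-q)^+\le W. \qedhere
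\]
\end{proof}

A vertex of degree less than $k$ has a shorter list, and to eliminate it we
need some further information. From now on, every internal vertex $v$ of a
network $H$ has exactly $\min\{k,d_H(v)\}$ colours. The terminal lists are
arbitrary. Put $R_H=F_H\setminus M_{xy}$, where $M_{xy}=\varnothing$ if
$xy\notin E(H)$. Define
\[
T_H(x)=\{a\in L(x):d_{F_H}(a)\ge d_H(y)\},
\]
and define $T_H(y)$ symmetrically. For $0\le\mu\le r$, let $\sigma(\mu)$ be the
largest $s$ with $c(s)\le4\mu$. The function $\sigma$ is nondecreasing and at
most $n/2-1$. Since $c$ is subadditive,
$\sigma(\mu_1)+\sigma(\mu_2)\le\sigma(\mu_1+\mu_2)$ whenever
$\mu_1+\mu_2\le r$.

\begin{definition}
Let $H$ be a network of multiplicity $\mu\le r$ with a cover. It has
\emph{type I} or \emph{type II} if the corresponding condition holds both as
written and with $x,y$ interchanged.
\begin{enumerate}
\item[(I)] Every $a\in L(x)$ has $d_{F_H}(a)\le d_H(y)$ and
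$d_{R_H}(a)\le2\mu$. Moreover, $|T_H(x)|\le2$ unless $H$ is a single edge.
\item[(II)] $\sigma(\mu)\ge1$ and $|T_H(x)|\le\min\{\sigma(\mu),d_H(x)-1\}$.
\end{enumerate}
\end{definition}

Suppose that $H$ is a parallel composition of $H_1,\dots,H_\ell$, where
$\ell\ge2$ and each $H_j$ has been assigned one of the two types. We have
$d_{F_H}(a)\le\sum_jd_{F_{H_j}}(a)$ and $d_H(y)=\sum_jd_{H_j}(y)$, and at most
one $H_j$ is a single edge. It follows that
\begin{align}
&T_H(x)\subseteq\bigcap_jT_{H_j}(x)\ \text{ and }\ |T_H(x)|\le2
&&\text{if every $H_j$ has type I},\label{eq:parI}\\
&T_H(x)\subseteq\bigcup_{H_j\text{ of type II}}T_{H_j}(x)
&&\text{otherwise}.\label{eq:parII}
\end{align}

\begin{theorem}\label{thm:network}
Let $H$ be a network of multiplicity $\mu\le r$ with a cover as above. Then
$\omega(R_H)\le4\mu$, and $H$ has type I or type II.
\end{theorem}

\begin{proof}
We use induction on the construction of $H$. By symmetry it suffices to check
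the type conditions at $x$. A single edge has $R_H=\varnothing$ and type I.

If $H$ is a parallel composition of $H_1,H_2$, then
$R_H\subseteq R_{H_1}\cup R_{H_2}$, which gives the weight bound. If both parts
have type I, then so does $H$, by \eqref{eq:parI}. Otherwise $H$ has type II,
by \eqref{eq:parII} and the properties of $\sigma$.

Let $H$ be a series composition of $H_1,H_2$ at $z$. Write $Z=L(z)$,
$F_j=F_{H_j}$, $F=F_1\circ F_2=F_H=R_H$ and $\sigma=\sigma(\mu)$. Note that
$d_H(x)=d_{H_1}(x)$ and $d_H(y)=d_{H_2}(y)$. For $a\in L(x)$, put
$Z_a=Z\setminus N_{F_1}(a)$. Then
\begin{equation}\label{eq:free}
N_F(a)\subseteq N_{F_2}(\gamma)\qquad\text{for every }\gamma\in Z_a .
\end{equation}

\emph{Case 1: $|Z|=d_{H_1}(z)+d_{H_2}(z)$, and both parts have type I.}
Every $Z_a$ is nonempty, so $d_F(a)\le d_H(y)$ by \eqref{eq:free}. If
$(a,b)\in F$, then $a\in T_{H_1}(x)$, $b\in T_{H_2}(y)$, and the sets
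$N_{F_1}(a)$ and $N_{F_2}(b)$ partition $Z$.

We claim that at most two colours $a$ occur in such pairs. If $H_1$ is not a
single edge, this follows from $|T_{H_1}(x)|\le2$. If $H_1$ is a single edge,
then $a$ is determined by its unique neighbour in $Z$. There are at most two
possibilities for that neighbour: either $H_2$ is a single edge and $|Z|=2$, or
there are at most two choices of $b$. The same argument applies at $y$. So $F$
lies in a small rectangle. As $\mu\ge1$, we get $\omega(F)\le4\mu$, and $H$ has
type I.

\emph{Case 2: $|Z|=d_{H_1}(z)+d_{H_2}(z)$, and some part has type II.}
Let $A=T_{H_1}(x)$ if $H_1$ has type II, and $A=\varnothing$ otherwise. Define
$B\subseteq L(y)$ from $H_2$ in the same way. Then $\sigma\ge1$,
\[
|A|\le\min\{\sigma,d_H(x)-1\}\quad\text{and}\quad
|B|\le\min\{\sigma,d_H(y)-1\}.
\]
For $a\notin A$ and $b\notin B$ we have $d_{F_1}(a)+d_{F_2}(b)<|Z|$, so
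$(a,b)\notin F$. Hence $\omega(F)\le c(\sigma)\le4\mu$. Also, each $a\notin A$
has $d_F(a)\le|B|<d_H(y)$. Thus $T_H(x)\subseteq A$, and $H$ has type II.

\emph{Case 3: $|Z|=k$.}
Lemma~\ref{lem:series} gives $\omega(F)\le4\mu$. If $\sigma=0$, then
$4\mu\le n-2$ and both parts have type I. In this case
$d_{F_1}(a)+d_{F_2}(b)\le4\mu+2<k$ for all $a,b$. So $F$ is empty and $H$ has
type I.

Suppose that $\sigma\ge1$, and let $a\in T_H(x)$. If $H_2$ is a single edge,
then $|Z_a|\le1$ by \eqref{eq:free}. Otherwise \eqref{eq:free} gives
$Z_a\subseteq T_{H_2}(z)$, a set of size at most
$\max\{2,\sigma\}\le\sigma+1$. Either way, $|Z_a|\le\sigma+1$, and so
\[
d_{R_{H_1}}(a)\ge n-1-\sigma .
\]
Apply Lemma~\ref{lem:degrees} to $R_{H_1}$ with $W=4\mu$. Part (a) gives
$p\le\sigma$, and part (c) with $s=\sigma$ gives $|T_H(x)|\le\sigma$. For both
kinds of $H_2$, it follows that $Z^*=\bigcup_{a\in T_H(x)}Z_a$ has at most
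$\sigma+1$ elements.

If $H_1$ is a single edge, then $R_{H_1}$ is empty, and hence so is $T_H(x)$.
Otherwise $|T_{H_1}(z)|\le\sigma+1$. Since $2\sigma+2\le n<|Z|$, there is a
colour $\gamma\in Z\setminus(Z^*\cup T_{H_1}(z))$. Then
$T_H(x)\subseteq N_{F_1}(\gamma)$ and $d_{F_1}(\gamma)<d_H(x)$. In both cases
$|T_H(x)|\le d_H(x)-1$, so $H$ has type II.
\end{proof}

The networks of Lemma~\ref{lem:decompose} may have total multiplicity as large
as $2r+1$. The following inequality lets us combine them.

\begin{lemma}\label{lem:count}
Let $s_1,\dots,s_\ell,e$ be nonnegative integers such that $s_j\le n/2-1$ for
all $j$ and $e+\sum_jc(s_j)\le8r+4$. Then $u=n-\sum_js_j$ satisfies $u\ge1$ and
$e<u(u+1)$.
\end{lemma}

\begin{proof}
We have $8r+4\le n^2/2+2$ and $c(s_j)\ge s_j(n/2+1)$. Hence
\[
0\le e\le u(n/2+1)-n+2 .
\]
This shows that $u\ge1$, and that $e\le3-n/2<2$ if $u=1$.

Let $u\ge2$, and put $h=n/2-1$ and $s=n-u\le2h$. The $s_j$ lie between $0$ and
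$h$ and sum to $s$, so convexity gives $\sum_js_j^2\le h^2+(s-h)^2$. Therefore
\[
\sum_jc(s_j)\ge ns-h^2-(s-h)^2=\frac{n^2}2-1-(u-1)^2 .
\]
We conclude that $e\le3+(u-1)^2<u(u+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $(L,M)$ be a cover of $G\in\mathcal S_{2r+2}$ with
$|L(v)|\ge\min\{k,d_G(v)\}$ for all $v$. By discarding colours, we may assume
equality. Take $x,y,H_1,\dots,H_\ell$ from Lemma~\ref{lem:decompose}, and write
$\mu_j=\mu(H_j)$. Theorem~\ref{thm:network} applies to each $H_j$. We must find
a pair in $L(x)\times L(y)$ outside $F_G=\bigcup_jF_{H_j}$.

Suppose first that $d_G(y)\ge k$, so that $|L(x)|=|L(y)|=n+1$. For each $j$,
choose $s_j,A_j,B_j$ attaining $\omega(R_{H_j})$, and let $e_j$ be the number
of pairs of $R_{H_j}$ avoiding $A_j$ and $B_j$. Then $c(s_j)+e_j\le4\mu_j$. By
\eqref{eq:half}, Lemma~\ref{lem:count} applies with $e=\sum_je_j$. Choose $u+1$
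colours in $L(x)\setminus\bigcup_jA_j$ and $u+1$ colours in
$L(y)\setminus\bigcup_jB_j$. Of the resulting $(u+1)^2$ pairs, at most $u+1$
lie in $M_{xy}$, and fewer than $u(u+1)$ lie in $\bigcup_jR_{H_j}$. So one of
them lies outside $F_G$.

Now suppose that $d_G(y)<k$. Then $|L(y)|=d_G(y)$, and it suffices to find a
colour in $L(x)\setminus T_G(x)$. If every $H_j$ has type I, then
$|T_G(x)|\le2<|L(x)|$ by \eqref{eq:parI}. Otherwise \eqref{eq:parII} gives both
$|T_G(x)|<d_G(x)$ and $|T_G(x)|\le\sum_j\sigma(\mu_j)$. The last sum is less
than $n$, by Lemma~\ref{lem:count} with $s_j=\sigma(\mu_j)$ and $e=0$. Thus
$|T_G(x)|<\min\{k,d_G(x)\}=|L(x)|$, and the cover has a colouring.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ADDG}
D.~Archdeacon, M.~Debowsky, J.~Dinitz and H.~Gavlas,
Cycle systems in the complete bipartite graph minus a one-factor,
\emph{Discrete Math.} 284 (2004), 37--43.

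\bibitem{Duffin}
R.~J.~Duffin, Topology of series-parallel networks,
\emph{J. Math. Anal. Appl.} 10 (1965), 303--318.

\bibitem{DP}
Z.~Dvo\v{r}\'ak and L.~Postle,
Correspondence coloring and its application to list-coloring planar graphs
without cycles of lengths 4 to 8,
\emph{J. Combin. Theory Ser. B} 129 (2018), 38--54.

\bibitem{Hutchinson}
J.~P.~Hutchinson, On list-coloring outerplanar graphs,
\emph{J. Graph Theory} 59 (2008), 59--74.

\bibitem{LWZZ}
O.-H.~S.~Lo, C.~Wang, H.~Zhou and X.~Zhu,
Truncated degree DP-colourability of $K_{2,4}$-minor free graphs,
arXiv:2312.15962.

\bibitem{Zhou}
H.~Zhou, Degree-truncated DP-colouring of $\{K_4,K_{2,t}\}$-minor-free graphs,
arXiv:2610.36586.

\bibitem{ZZZ}
H.~Zhou, J.~Zhu and X.~Zhu, Degree-truncated choosability of graphs,
arXiv:2507.10453.

\end{thebibliography}

\end{document}
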